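\documentclass[aps,prl,amsmath,amssymb]{revtex4-1}
\usepackage{braket}
\begin{document}

\title{Heisenberg scaling of spin-nematic squeezing by cavity-conditioned optical pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spontaneous Raman scattering normally restricts cavity-generated squeezing of $N$ atoms to $\xi^2\sim(NC)^{-1/2}$, where $C$ is the single-atom cooperativity. We show how a spinor gas can avoid this restriction without measurement or postselection. Its spare sublevels allow each Raman flip to be undone, while reabsorbed cavity photons pump the ensemble towards zero magnetization. For the resulting master equation, which includes cavity loss and free-space scattering, we prove spin-nematic squeezing with $\xi^2=O[(1+1/C)/N]$. No Gaussian approximation is made. At strong coupling $\xi^2$ reaches $4.05/N$, about twice the minimum allowed for any state. We also bound the effects of an arbitrary atom-number parity and of imperfect repumping.
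\end{abstract}

\maketitle

Ensembles of spin-1 atoms can be squeezed in a plane spanned by one spin component and one quadrupole component, an effect first seen in colliding Bose-condensed atoms \cite{Hamley}. Masson, Barrett and Parkins proposed generating this spin-nematic squeezing with an optical cavity \cite{MBP}. Cavity-mediated spin mixing and squeezing have since been observed \cite{Davis,Cooper}. Without any loss, the squeezing parameter of Ref.~\cite{MBP} was found numerically to fall as $N^{-0.673}$ with the atom number $N$. A recent and much faster variant also follows $N^{-2/3}$ \cite{Masson26}.

Free-space scattering sets a stricter limit. Let $C=2g^2/(\kappa\gamma)$, with $g$ the atom-cavity coupling, $\kappa$ the field decay rate and $\gamma$ the atomic linewidth. If a fraction $p$ of scattering events flip a spin, then one-axis twisting, two-axis twisting and dark-state pumping all give $\xi^2\propto(NC)^{-1/2}$ \cite{DallaTorre,Borregaard}. The optimum is $\sqrt{32p/(3NC)}$ for one-axis twisting and $\sqrt{2p/(NC)}$ for an ideal nondemolition measurement \cite{Barberena}. Better results are known when flips are negligible, as on a cycling transition \cite{Chen,Bohnet}. Twisting then gives $1.04N^{-2/3}$, and conditioning on an ideal measurement gives about $e(1+1/C)/N$ \cite{Barberena}. Homodyne feedback \cite{Thomsen} and numerically optimized pulse sequences \cite{Carrasco} also reach $1/N$ in models without flips. We know of no earlier scheme that keeps this Heisenberg scaling at fixed $C$ when flips are a fixed fraction of the scattering, as they are for far-detuned alkali atoms.

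In this Letter we give such a scheme, and it needs no detector. It adapts two ideas from other settings. The first is that optical pumping can correct small changes of magnetic number in a large spin, as in spin-cat qubits \cite{Omanakuttan,Kruckenhauser}. The second is that a loss rate vanishing at one particle number narrows the number distribution, as proposed for photons in Ref.~\cite{Rivera}. We produce such a rate for atoms, and show that it removes almost all of the projection noise while preserving a constant fraction of the Ramsey contrast.

As in Ref.~\cite{MBP}, we take a dilute ensemble of trapped ${}^{87}$Rb atoms coupled uniformly to one cavity mode. A bias field defines the quantization axis $x$. During the squeezing the atoms are held in the stretched states $\ket{\pm}=\ket{F=2,m=\pm2}$. Microwave pulses connect these to $\ket{F=1,m=\pm1}$ at the beginning and the end. We write $\hat N_\pm$ for their populations and $\hat Z=(\hat N_+-\hat N_-)/2$. A $\sigma_+$ laser, resonant with the cavity, is tuned between the $D_1$ and $D_2$ lines so that the scalar polarizability vanishes. It scatters into the cavity with an amplitude proportional to $\hat Z$.

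Half of the photons that this laser scatters into free space flip an electron spin. A flip raises $m$ by one, so it cannot affect $\ket{+}$, and it takes $\ket{-}$ only as far as $m=-1$. We add a $\sigma_-$ repumper on $F=1$, together with $\pi$-polarized microwaves that link the two hyperfine levels. These fields leave $\ket{\pm}$ dark and never raise $m$, so they return every flipped atom to $\ket{-}$. The atom loses its phase, but $\hat Z$ is restored.

A second frequency component of the $\sigma_+$ beam lets an atom in $\ket{+}$ absorb a cavity photon and move to the relay state $\ket{r}=\ket{1,1}$. The Hamiltonian is ($\hbar=1$)
\begin{equation}\label{H}
\hat H=\lambda\hat Z(\hat a+\hat a^\dagger)+h\sum_{j=1}^N\left(\hat a\ket{r}\!\bra{+}_j+{\rm H.c.}\right).
\end{equation}
The repumper empties $\ket{r}$ into $\ket{-}$ at a rate $R$. For weak driving, the cavity and all intermediate sublevels can be eliminated (see Supplementary Material), which leaves
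\begin{equation}\label{ME}
\dot\rho=\kappa\mathcal D[\hat\alpha]\rho+\beta\sum_j\mathcal D[\hat\sigma^-_j\hat\alpha]\rho+3\gamma_s\sum_j\mathcal D[\hat P_j]\rho ,
\qquad
\hat\alpha=\frac{\lambda\hat Z}{\kappa+\beta\hat N_+}.
\end{equation}
Here $\mathcal D[\hat L]\rho=2\hat L\rho\hat L^\dagger-\{\hat L^\dagger\hat L,\rho\}$, $\hat\sigma^-=\ket{-}\!\bra{+}$, $\hat P=\ket{-}\!\bra{-}$ and $\beta=2h^2/R$. The three terms describe cavity loss, reabsorption and free-space scattering. The scattering rate is tied to the coupling by $\lambda^2=\tilde C\kappa\gamma_s$. In this relation $\tilde C=C\cos^2\vartheta$, and $\vartheta$ is the tilt of the cavity polarization towards $x$. It is convenient to define
\begin{equation}\label{par}
\kappa_*=\kappa+\frac{\beta N}{2},\qquad
\eta=\frac{\beta N}{2\kappa_*},\qquad
\Gamma=\frac{2\eta\lambda^2}{\kappa_*},\qquad
A=\frac1\eta+\frac{3}{\tilde C\eta(1-\eta)},
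\end{equation}
and the scaled time $\tau=\Gamma t$. The reabsorption probability $\eta$ is set by the power in the second component. Its best value gives
\begin{equation}\label{Amin}
A=\left(\sqrt{1+3/\tilde C}+\sqrt{3/\tilde C}\right)^2\le 2+12/\tilde C .
\end{equation}

The squeezing arises as follows. Atoms are pumped from $\ket{+}$ to $\ket{-}$ at a total rate close to $\Gamma Z^2$, and the pumping stops when the cavity goes dark at $Z=0$. Any large positive $Z$ therefore falls to about $1/\tau$, regardless of where it started. The initial projection noise is forgotten, and a variance of order $1/\tau$ remains. Meanwhile the squared contrast decays as $e^{-A\tau}$, at a rate independent of $N$.

To make $Z$ positive, we prepare each atom in
\begin{equation}\label{init}
\sqrt{(1+b)/2}\,\ket{+}+\sqrt{(1-b)/2}\,\ket{-},\qquad 0<b<1 .
\end{equation}
For $b\to0$ this corresponds to the $m_z=0$ initial state of Ref.~\cite{MBP}. After the final transfer to $F=1$, the collective spin and nematic tensor satisfy $\hat S_x=2\hat Z$ and $\braket{\hat Q_{yy}-\hat Q_{zz}}=2N\chi$, where $\chi=\braket{\hat\sigma_1^++\hat\sigma_1^-}$ is the contrast. The squeezing parameter of Refs.~\cite{Hamley,MBP} thus obeys
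\begin{equation}\label{xi}
\xi_x^2=\min_\theta\frac{2\,{\rm Var}(\hat S_x\cos\theta+\hat Q_{yz}\sin\theta)}{|\braket{\hat Q_{zz}-\hat Q_{yy}}|}
\le\xi_R^2\equiv\frac{4\,{\rm Var}\,\hat Z}{N\chi^2}.
\end{equation}
We bound the Ramsey parameter $\xi_R^2$ \cite{Wineland}, which counts the loss of contrast in full.

Our main result is that Eq.~(\ref{ME}) implies, for every even $N$ and all $\tilde C$, $\eta$, $b$ and $\tau$,
\begin{equation}\label{main}
\xi_R^2\le\frac{4e^{A\tau}}{N(1-b)(1-\varepsilon)^3}
\left[\bar\mu+\frac{\bar\mu^2}{Nb^2}+N^2\varepsilon\right],
\qquad
\bar\mu=\frac{1+e^{-2}}{\tau},\quad\varepsilon=e^{-Nb^2/2}.
\end{equation}
This inequality and Eqs.~(\ref{limit})--(\ref{robust}) are proved in the Supplementary Material. Taking $b=1/2$ and $\tau=1/A$ gives $\xi_R^2=O[(1+1/\tilde C)/N]$, uniformly for $A\le N$. The state is unconditional. Its squeezing nevertheless scales with $N$ and $C$ in the same way as that of an ideally measured cycling transition.

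The prefactor can be sharpened for large ensembles. Let $N\to\infty$ through even values, with $b=N^{-1/3}$ and with $\tilde C$, $\eta$ and $\tau$ fixed. Then
\begin{equation}\label{limit}
{\rm Var}\,\hat Z\to v(\tau)=\sum_{l=1}^\infty2l^3e^{-l^2\tau}-\Big(\sum_{l=1}^\infty2le^{-l^2\tau}\Big)^2,
\qquad
\limsup N\xi_R^2\le4v(\tau)e^{A\tau}.
\end{equation}
With the choice (\ref{Amin}), the two extremes of the cooperativity give
\begin{equation}\label{cases}
4v(\tau)e^{A\tau}\simeq
\begin{cases}
4.05, & \tilde C\to\infty,\ \tau=0.8,\\
16e/\tilde C, & \tilde C\to0,\ \tau=1/A .
\end{cases}
\end{equation}
The first value lies about a factor of two above the bound $\xi_R^2\ge2/(N+2)$, which holds for all states \cite{Pezze}. The second is larger than the conditional, flip-free value by a constant factor. For $\vartheta=30^\circ$ it improves on twisting with $p=1/2$ once $NC$ exceeds about $630$.

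As an example, the cavity of Ref.~\cite{MBP} has $\{g,\kappa,\gamma\}/2\pi=\{10,0.2,6\}$~MHz, so $A=1.36$ at $\vartheta=30^\circ$. Equation~(\ref{limit}) at $\tau=0.7$ then gives $5.3/N$, or $5.3\times10^{-4}$ for $N=10^4$. Even the finite-$N$ bound (\ref{main}), with $b=0.07$ and $\tau=1/A$, gives $1.9\times10^{-3}$. Both include scattering, and both lie below the value $2.2\times10^{-3}$ for lossless one-axis twisting.

These results use an exactly dark level at $Z=0$. Such a level is absent for odd $N$, and any uncorrected flip can carry the system past it. The remedy is to stop slightly earlier. Let $N$ have either parity, and let the cavity be dark at any real value $N_+=N_*$ with $|N_*-N/2|\le N/32$. The value $N_*$ then replaces $N/2$ in Eq.~(\ref{par}). Let each atom also suffer uncorrected flips, in either direction, at rates of at most $u$. There is a numerical constant $K$ such that, for $b=1/2$,
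\begin{equation}\label{robust}
\xi_R^2\le\frac{64}{N\tau}
\qquad\text{whenever}\qquad
K\max\{A,\ln N,Nut\}\le\frac1\tau\le\frac NK .
\end{equation}
We have not optimized these constants. Choosing $\eta=1/2$ and the largest allowed $\tau$ yields
\begin{equation}\label{floor}
\xi_R^2=O\!\left(\frac{\tilde C^{-1}+\ln N}{N}+\sqrt{\frac{p_{\rm res}}{N\tilde C}}\right),
\qquad p_{\rm res}=\frac{u}{\gamma_s}.
\end{equation}
Giving up control of the parity therefore costs at most a logarithm. The usual square-root term reappears, but with the failure rate of the repair in place of the atomic branching ratio.

Equation~(\ref{floor}) is the form relevant to an experiment, where we can only estimate $p_{\rm res}$. If flips are repaired at a rate $R_0$, the repumper excites $\ket{+}$ across the hyperfine splitting $\omega_{\rm hf}$ at a rate $u\sim R_0(\gamma/2\omega_{\rm hf})^2\simeq2\times10^{-7}R_0$. Atoms awaiting repair cause background pumping, equivalent to $p_{\rm res}\sim C\gamma_s/R_0$. Balancing these two effects suggests $p_{\rm res}\sim4\times10^{-4}\sqrt C$. Polarization errors and reabsorbed fluorescence add to this. As on a real cycling transition \cite{Chen}, any nonzero $p_{\rm res}$ eventually ends the $1/N$ regime. The scheme also has two costs relative to Ref.~\cite{MBP}: it must run slowly compared with the repumping, and it squeezes only one of the two spin-nematic subspaces.

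In summary, the extra sublevels of a spinor gas can convert Raman flips into dephasing, and reabsorbed cavity light can then narrow the magnetization to a variance independent of $N$. Together they give deterministic spin-nematic squeezing with Heisenberg scaling at any fixed cooperativity. The construction rests on selection rules that are common to the alkali atoms.

\newpage
\begin{center}
\textbf{\large Supplementary information}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Deriving the model for ${}^{87}$Rb}

We take the detunings $\Delta_1$ and $\Delta_2$ from the two $D$ lines to be much larger than all hyperfine splittings. The light then acts only on the electron spin $\hat{\bf J}$. With dipole elements normalized to the cycling transition, the amplitude to absorb polarization $b$ and emit polarization $a$ is
\begin{equation}
\hat T_{ab}=\frac{\delta_{ab}+2i\epsilon_{abc}\hat J_c}{3\Delta_1}+\frac{2\delta_{ab}-2i\epsilon_{abc}\hat J_c}{3\Delta_2}.
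\end{equation}
The scalar part cancels at the tune-out point $\Delta_2=-2\Delta_1$ \cite{LeBlanc}. Put $\Delta^{-1}=\Delta_1^{-1}-\Delta_2^{-1}$ and $\hat J_\uparrow=\hat J_y+i\hat J_z$. For the laser polarization ${\bf e}=({\bf y}+i{\bf z})/\sqrt2$ we find
\begin{equation}\label{Te}
\hat T{\bf e}=\frac{1}{3\Delta}\left(\sqrt2\,\hat J_\uparrow\,{\bf x}-2\hat J_x\,{\bf e}\right).
\end{equation}

A laser with Rabi frequency $\Omega$ therefore adds, for each atom, the free-space terms
\begin{equation}\label{sc}
\frac{\gamma_s}{2}\mathcal D[2\hat J_x]+\gamma_s\mathcal D[\hat J_\uparrow],
\qquad\gamma_s=\frac{\gamma\Omega^2}{36\Delta^2}.
\end{equation}
These include transitions that change $F$. The stretched states are eigenstates of $\hat J_x$, with $2\hat J_x=1-2\hat P$. On them the first term equals $2\gamma_s\mathcal D[\hat P]$. The operator $\hat J_\uparrow$ annihilates $\ket{+}$ and sends $\ket{-}$ to the two $m=-1$ sublevels.

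The repumper drives $F=1\to F'=2$. Absorption lowers $m$ by one, and emission raises it by at most one. The microwaves couple $\ket{2,m}$ to $\ket{1,m}$ for $m=0,\pm1$. All six sublevels with $|m|\le1$ thus drain into $\ket{-}$, and none can reach $\ket{+}$. When the repair is fast, a flip followed by its repair acts as the jump $\hat P$. The second term of Eq.~(\ref{sc}) then becomes $\gamma_s\mathcal D[\hat P]$, and the total is the last term of Eq.~(\ref{ME}).

The cavity has its axis along $z$ and polarization $\boldsymbol\epsilon={\bf y}\cos\vartheta+{\bf x}\sin\vartheta$. Each atom contributes $-(g\Omega/2)(\boldsymbol\epsilon\cdot\hat T{\bf e})\hat a^\dagger+{\rm H.c.}$ to the Hamiltonian. We take the Zeeman splitting to be large compared with $\kappa_*$ and the collective Raman couplings, and keep only resonant terms.

For the component at the cavity frequency, the resonant part of Eq.~(\ref{Te}) is $\hat J_x$. The second component has Rabi frequency $\Omega_a$ and lies above the cavity by the splitting between $\ket{+}$ and $\ket{r}$. It selects the matrix element $|\bra{+}\hat J_\uparrow\ket{r}|=\sqrt3/2$. This gives Eq.~(\ref{H}) with
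\begin{equation}
\lambda=\frac{\sqrt2\,g\Omega\cos\vartheta}{6\Delta},\qquad
h=\frac{\sqrt6\,g\Omega_a\sin\vartheta}{12\Delta},
\end{equation}
and hence $\lambda^2=\tilde C\kappa\gamma_s$.

Static Zeeman and light shifts are absorbed into the rotating frame and the Raman tuning. The $m=1$ microwave tone is detuned by about $R$, so that it shifts $\ket{r}$ without opening a transparency window at the Raman resonance. The rate $R$ is smaller than $R_0$, because the repumping line from $\ket{1,1}$ is six times weaker than that from $\ket{1,-1}$. Its Zeeman detuning can reduce $R$ further.

\section{Adiabatic elimination of the cavity mode and relay state}

Equation~(\ref{H}) is accompanied by the damping terms $\kappa\mathcal D[\hat a]$ and $(R/2)\sum_j\mathcal D[\ket{-}\!\bra{r}_j]$. We treat $\lambda$ as the perturbation in the effective-operator method \cite{Reiter}.

Consider a configuration with $k$ atoms in $\ket{+}$ and the rest in $\ket{-}$, and put $n=k-N/2$. The drive couples it to the same configuration with one photon, whose amplitude we call $c$. That state couples to the $k$ states in which one atom has moved to $\ket{r}$, with amplitudes $c_j$. Different configurations are not mixed, and
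\begin{equation}
\dot c=-\kappa c-i\lambda n-ih\sum_jc_j,\qquad
\dot c_j=-\frac R2c_j-ihc .
\end{equation}
The stationary solution is
\begin{equation}
c=-i\alpha_k,\qquad c_j=-\frac{2h}{R}\alpha_k,\qquad
\alpha_k=\frac{\lambda n}{\kappa+\beta k}.
\end{equation}
There is no energy shift, because ${\rm Re}\,c=0$. The two damping terms become $\kappa\mathcal D[\hat\alpha]$ and $(R/2)(2h/R)^2\sum_j\mathcal D[\hat\sigma_j^-\hat\alpha]$. This completes Eq.~(\ref{ME}).

The reduction assumes three separations of scale.

(i) The fields must follow $n$, which requires $\Gamma n,\gamma_s\ll\kappa,R$. Their response is linear, so the same amplitudes apply when several quanta are present. All rates in Eq.~(\ref{ME}) are proportional to $\Omega^2$, so the power may be ramped, with $\tau=\int\Gamma\,dt$. Since $n\lesssim\min(N,1/\tau)$, an exponential ramp meets the condition if $\kappa t,Rt\gg\ln N$.

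(ii) The second component scatters as in Eq.~(\ref{sc}), at the rate
\begin{equation}
\gamma_a=\frac{\gamma\Omega_a^2}{36\Delta^2}=\frac{4\eta R}{3(1-\eta)NC\sin^2\vartheta}.
\end{equation}
Its flips are repaired in the same way, so it multiplies $\xi_R^2$ by $e^{6\gamma_at}$. This factor is negligible for $Rt\ll(1-\eta)NC\sin^2\vartheta$. The window shared with (i) widens as $N$ grows.

(iii) Unrepaired atoms must be rare, which holds if $N(\gamma_s+\gamma_a)\ll R_0$. At fixed $R_0$ this sufficient condition makes the duration proportional to $N$.

The calculations below start from Eq.~(\ref{ME}) and involve no further approximation.

\section{Solving the master equation}

\subsection{Population imbalance}

Let $N$ be even. Under Eq.~(\ref{ME}) the distribution of $n$ evolves as a classical Markov chain. Its only transitions are $n\to n-1$, at the rate $2\beta k\alpha_k^2=\Gamma d_n$, where
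\begin{equation}\label{rate}
d_n=\frac{n^2}{w_n},\qquad
w_n=\frac{N}{2k}\left(\frac{\kappa+\beta k}{\kappa_*}\right)^2 .
\end{equation}
For $n\ge0$ we have $1\le(\kappa+\beta k)/\kappa_*\le2k/N$, and so
\begin{equation}\label{wb}
(1+2n/N)^{-1}\le w_n\le1+2n/N .
\end{equation}
Also, $d_n/n$ increases with $n>0$. This is because it is proportional to the product of $n/(\kappa_*+\beta n)$ and $k/(\kappa+\beta k)$.

Since $d_0=0$, the probability of $n<0$ is constant in time. By Hoeffding's inequality it is at most $\varepsilon$. The variable $Y=\max(n,0)$ is itself a Markov chain with rates $d_Y$. Denote its mean by $\mu$ and its variance by $V$, and put $W=V-\mu$. With primes denoting derivatives in $\tau$,
\begin{equation}
\mu'=-\mathbb E\,d_Y,\qquad W'=-2\,\mathbb E\left[d_Y(Y-1-\mu)\right].
\end{equation}

Now reweight the distribution by $Y/\mu$. In the reweighted distribution, $d_Y/Y$ has mean $\mathbb E\,d_Y/\mu$ and $Y-1-\mu$ has mean $W/\mu$. Both are increasing functions of $Y$, so their covariance is nonnegative. Hence
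\begin{equation}\label{W}
W'\le-\frac{2W}{\mu}\,\mathbb E\,d_Y ,
\end{equation}
which means that $W/\mu^2$ never increases. Initially $\mu\ge bN/2$ and $V\le{\rm Var}\,n\le N/4$. At all times, therefore,
\begin{equation}\label{V}
V\le\mu+\frac{\mu^2}{Nb^2}.
\end{equation}

To bound the mean, write $Y=\sqrt{d_Yw_Y}$. The Cauchy--Schwarz inequality and Eq.~(\ref{wb}) give $\mu^2\le-\mu'(1+2\mu/N)$. Integrating, and using $\mu(0)\le N/2$, we find
\begin{equation}
\tau\le\frac1\mu-\frac2N+\frac2N\ln\frac{N}{2\mu}.
\end{equation}
With $y=2\mu/N$ this reads $\mu\tau\le1-y-y\ln y\le1+e^{-2}$, so $\mu\le\bar\mu$. Finally, $|n-\mu|\le N$ implies
\begin{equation}\label{var}
{\rm Var}\,\hat Z\le\mathbb E(n-\mu)^2\le V+N^2\varepsilon
\le\bar\mu+\frac{\bar\mu^2}{Nb^2}+N^2\varepsilon .
\end{equation}

\subsection{Contrast}

Let $\hat\Pi_k$ project onto the states in which $k$ of the atoms $2,\dots,N$ are in $\ket{+}$. Define $q_k={\rm Tr}(\rho\,\hat\sigma_1^-\hat\Pi_k)$. Equation~(\ref{ME}) gives the closed system
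\begin{equation}\label{q}
\dot q_k=-\left[3\gamma_s+\kappa(\alpha_{k+1}-\alpha_k)^2+\beta(k+1)\alpha_{k+1}^2+\beta k\alpha_k^2\right]q_k
+2\beta(k+1)\alpha_{k+1}\alpha_{k+2}\,q_{k+1}.
\end{equation}
The last term comes from pumping one of the other atoms. For even $N$, consecutive values of $\alpha_k$ never have opposite signs. All $q_k$ therefore stay nonnegative, and $\chi=2\sum_kq_k$.

Consider the weighted sum $G=\sum_{k\ge N/2}q_k/\sqrt{k+1}$. Nothing flows out of this range, because $\alpha_{N/2}=0$. The weights complete the square in Eq.~(\ref{q}):
\begin{equation}\label{G}
\dot G=-\sum_{k\ge N/2}\frac{q_k}{\sqrt{k+1}}\left[3\gamma_s+|{\bf s}(k+1)-{\bf s}(k)|^2\right],
\qquad{\bf s}(k)=\alpha_k\big(\sqrt\kappa,\sqrt{\beta k}\big).
\end{equation}
Treat $k$ as a real variable and set $D=\kappa+\beta k=\kappa_*+\beta n$. Then $\partial_k\alpha=\lambda\kappa_*/D^2$, and for $0\le n\le k$,
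\begin{equation}
|\partial_k{\bf s}|^2=D(\partial_k\alpha)^2+\beta\alpha\,\partial_k\alpha+\frac{\beta\alpha^2}{4k}
=\frac{\lambda^2}{D^2}\left(\kappa_*+\frac{\beta n^2}{4k}\right)
\le\frac{\lambda^2}{D}\le\frac{\lambda^2}{\kappa_*}.
\end{equation}
The bracket in Eq.~(\ref{G}) is thus at most $3\gamma_s+\lambda^2/\kappa_*=A\Gamma/2$. It follows that $G\ge G(0)e^{-A\tau/2}$.

Initially, $2q_k/\sqrt{1-b^2}$ is a binomial distribution with $N-1$ trials and success probability $(1+b)/2$. By Hoeffding's inequality it gives weight at least $1-\varepsilon$ to $k\ge N/2$. It also satisfies $\mathbb E(k+1)\le(1+b)(N/2+1)$. Jensen's inequality, conditioned on $k\ge N/2$, then yields
\begin{equation}
2G(0)\ge\frac{\sqrt{1-b^2}\,(1-\varepsilon)^{3/2}}{\sqrt{(1+b)(N/2+1)}}.
\end{equation}
Since $\chi\ge2G\sqrt{N/2+1}$, we obtain
\begin{equation}\label{contrast}
\chi^2\ge(1-b)(1-\varepsilon)^3e^{-A\tau}.
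\end{equation}
Equations~(\ref{var}) and (\ref{contrast}) prove Eq.~(\ref{main}).

\subsection{Large-$N$ limit}

Let $E_j$ be independent exponential variables with unit mean. For $n\ge1$, the event $Y(\tau)\ge n$ can be represented as
\begin{equation}
\sum_{j=n}^{Y(0)}\frac{w_jE_j}{j^2}>\tau .
\end{equation}
For $b=N^{-1/3}$, the starting value $Y(0)$ tends to infinity in probability. Each $w_j$ tends to one and is at most two. The sum therefore converges in mean to $T_n=\sum_{j\ge n}E_j/j^2$, which has a continuous distribution. For $n\ge2$, the probability of the event is bounded uniformly by
\begin{equation}
\mathbb P(2T_n>\tau)\le e^{-n\tau/2}\prod_{j\ge n}(1-n/j^2)^{-1}\le e^{4-n\tau/2}.
\end{equation}
By dominated convergence, the moments of $Y$ tend to those of the chain with rates $n^2$ whose starting point is sent to infinity. Since $N^2\varepsilon\to0$, the first two moments of $\hat Z$ have the same limits.

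This chain is known from coalescent theory \cite{Tavare}, and we derive its moments for completeness. Define
\begin{equation}
f_l(n)=\frac{(n!)^2}{(n-l)!\,(n+l)!}\quad(l\le n),\qquad f_l(n)=0\quad(l>n).
\end{equation}
These functions satisfy $n^2[f_l(n-1)-f_l(n)]=-l^2f_l(n)$, so their expectations decay as $e^{-l^2\tau}$. They also satisfy $2lf_l=(n+l)f_l-(n+l+1)f_{l+1}$, which telescopes to $\sum_{l\ge1}2lf_l(n)=n$. Starting from $n_0$, therefore,
\begin{equation}
\mathbb E\,Y=\sum_{l\ge1}2lf_l(n_0)e^{-l^2\tau},\qquad
\mathbb E\,Y^2=-(\mathbb E\,Y)'=\sum_{l\ge1}2l^3f_l(n_0)e^{-l^2\tau}.
\end{equation}
As $n_0\to\infty$, each $f_l(n_0)$ increases to one. Together with Eq.~(\ref{contrast}), this proves Eq.~(\ref{limit}).

At $\tau=0.8$ the two limiting sums are $1.0662$ and $1.5915$, so $v=0.4547$. For small $\tau$, the Euler--Maclaurin formula gives $\tau^{-1}-1/6+O(\tau)$ and $\tau^{-2}+O(1)$, so $v=1/(3\tau)+O(1)$. Equation~(\ref{cases}) follows, because $A\to1$ at strong coupling and $A\simeq12/\tilde C$ at weak coupling.

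\section{Including imperfections}

We now prove Eq.~(\ref{robust}). Put $n=k-N_*$, $M=Nut$ and $\nu=M/\tau$. The total flip rate, in units of $\Gamma$, is at most $\nu$. Equation~(\ref{rate}) holds with $N_*$ in place of $N/2$. For $n>0$ we have $1/3\le w_n\le3$, and $d_n/n$ is still increasing. We take $K$ sufficiently large throughout. Since $A\ge1$, the hypotheses give $N\ge K^2$ and $\tau\le1/K$.

\subsection{Reaching the dark point}

Let $L=\lceil1/(100\tau)\rceil$. The initial mean of $n$ is at least $7N/32$, and $L+2\le N/32$. By Hoeffding's inequality, $n$ starts above $L+2$ except with probability $e^{-N/20}$.

To reach $n\le1$ from there, the chain must jump down from each of the $L$ sites in $(1,L+1]$. At those sites the downward rate is at most $3(L+2)^2+\nu$. The number of such jumps is therefore stochastically dominated by a Poisson variable with mean $3(L+2)^2\tau+M\le L/10$. The probability of reaching $n\le1$ by time $\tau$ is thus at most
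\begin{equation}\label{esc}
e^{-N/20}+(e/10)^L\le N^{-10},
\end{equation}
where we used $L\ge(K/100)\ln N$.

\subsection{Population imbalance}

Stop the chain at the site in $(0,1]$, and move any lower initial value to that site. By Eq.~(\ref{esc}), this changes the variance by $O(N^{-8})$. The stopped chain has $n>0$, so the reweighting argument behind Eq.~(\ref{W}) applies. Using the unstopped rates in its moment equations causes errors of order $N^{-7}$.

Flips at rates $u_\downarrow$ and $u_\uparrow$ add $2[u_\downarrow\mathbb Ek-(u_\downarrow+u_\uparrow)V]/\Gamma\le2\nu$ to $W'$. Hence
\begin{equation}
W'\le-\frac{2W}{\mu}\,\mathbb E\,d_n+2\nu+1,\qquad
\mu'\le-\frac{\mu^2}{3}+\nu+1 .
\end{equation}
The initial variance is at most $3N/16$, which is below the initial mean, so $W(0)<0$. The first inequality then gives $W(\tau)\le2M+1$. The function $3/s+(\nu+1)s$ of the scaled time $s$ is a supersolution of the second, so $\mu(\tau)\le3/\tau+M+1$. Altogether,
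\begin{equation}\label{rv}
{\rm Var}\,\hat Z\le3/\tau+3M+3\le4/\tau .
\end{equation}

\subsection{Contrast}

Flips of atom 1 add at most $u$ to the decay rate in Eq.~(\ref{q}). Flips of the other atoms move weight between neighbouring values of $k$ at their classical rates. The evolution does not increase $\sum_k|q_k|$, because $2k|\alpha_k\alpha_{k+1}|\le k\alpha_k^2+(k+1)\alpha_{k+1}^2$.

For $n>1$, Eq.~(\ref{q}) describes a Markov chain with additional decay. Its pumping rate is $2\beta k\alpha_k\alpha_{k+1}\le3\Gamma(n+1)^2$, so the estimate (\ref{esc}) applies to it too. Discarding all weight that reaches $n\le1$ therefore changes $\chi$ by at most $N^{-10}$.

The remaining weights are nonnegative, and we form $G$ from them as before. Downward flips of the other atoms increase $(k+1)^{-1/2}$. Upward flips occur at a total rate of at most $Nu$, and each reduces this factor by a fraction of at most $2/N$. The calculation following Eq.~(\ref{G}) now gives
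\begin{equation}
G\ge G(0)\,e^{-A\tau/2-3ut}-N^{-10}.
\end{equation}
We also have $2G(0)\ge(1-N^{-10})\sqrt{3/(4N)}$ and $\chi\ge2G\sqrt{N_*}-N^{-10}$. The hypotheses imply $A\tau\le1/K$ and $ut\le1/K^2$, and $\sqrt{3N_*/(4N)}>0.59$. Thus $\chi\ge1/2$ for large $K$. With Eq.~(\ref{rv}), this gives $\xi_R^2\le64/(N\tau)$.

\begin{thebibliography}{99}
\bibitem{Hamley} C. D. Hamley, C. S. Gerving, T. M. Hoang, E. M. Bookjans, and M. S. Chapman, Nat. Phys. \textbf{8}, 305 (2012).
\bibitem{MBP} S. J. Masson, M. D. Barrett, and S. Parkins, Phys. Rev. Lett. \textbf{119}, 213601 (2017); arXiv:1707.07793.
\bibitem{Davis} E. J. Davis, G. Bentsen, L. Homeier, T. Li, and M. H. Schleier-Smith, Phys. Rev. Lett. \textbf{122}, 010405 (2019).
\bibitem{Cooper} E. S. Cooper, P. Kunkel, A. Periwal, and M. Schleier-Smith, Nat. Phys. \textbf{20}, 770 (2024).
\bibitem{Masson26} S. J. Masson, arXiv:2610.11018.
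\bibitem{DallaTorre} E. G. Dalla Torre, J. Otterbach, E. Demler, V. Vuleti\'c, and M. D. Lukin, Phys. Rev. Lett. \textbf{110}, 120402 (2013).
\bibitem{Borregaard} J. Borregaard, E. J. Davis, G. S. Bentsen, M. H. Schleier-Smith, and A. S. S{\o}rensen, New J. Phys. \textbf{19}, 093021 (2017).
\bibitem{Barberena} D. Barberena, A. Chu, J. K. Thompson, and A. M. Rey, arXiv:2309.15353.
\bibitem{Chen} Z. Chen, J. G. Bohnet, J. M. Weiner, K. C. Cox, and J. K. Thompson, Phys. Rev. A \textbf{89}, 043837 (2014).
\bibitem{Bohnet} J. G. Bohnet \emph{et al.}, Nat. Photonics \textbf{8}, 731 (2014).
\bibitem{Thomsen} L. K. Thomsen, S. Mancini, and H. M. Wiseman, Phys. Rev. A \textbf{65}, 061801(R) (2002).
\bibitem{Carrasco} S. C. Carrasco \emph{et al.}, Phys. Rev. Applied \textbf{17}, 064050 (2022).
\bibitem{Omanakuttan} S. Omanakuttan, V. Buchemmavari, J. A. Gross, I. H. Deutsch, and M. Marvian, PRX Quantum \textbf{5}, 020355 (2024).
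\bibitem{Kruckenhauser} A. Kruckenhauser \emph{et al.}, arXiv:2408.04421.
\bibitem{Rivera} N. Rivera, J. Sloan, Y. Salamin, J. D. Joannopoulos, and M. Solja\v{c}i\'c, Proc. Natl. Acad. Sci. USA \textbf{120}, e2219208120 (2023).
\bibitem{Wineland} D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A \textbf{50}, 67 (1994).
\bibitem{Pezze} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. \textbf{90}, 035005 (2018).
\bibitem{LeBlanc} L. J. LeBlanc and J. H. Thywissen, Phys. Rev. A \textbf{75}, 053612 (2007).
\bibitem{Reiter} F. Reiter and A. S. S{\o}rensen, Phys. Rev. A \textbf{85}, 032111 (2012).
\bibitem{Tavare} S. Tavar\'e, Theor. Popul. Biol. \textbf{26}, 119 (1984).
\end{thebibliography}

\end{document}
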